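# The reflection calculus with conservativity operators is arithmetically complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Beklemishev's conjecture that the calculus RC^∇ axiomatizes all valid inclusions between theories built by union, uniform reflection and passage to Π_n-consequences. The result holds over every sound extension of elementary arithmetic, and it remains true when full uniform reflection is added. The calculus is decidable in polynomial time. The same proof gives completeness for theories of iterated truth. We also axiomatize the positive logic of Turing progressions with variables, answering a question of Beklemishev from 2013.

## 1. Introduction

### The setting

EA is elementary arithmetic, with a symbol for exponentiation. Every theory U comes with an elementary definition of its axioms, and hence with a provability predicate □_U. Fix a sound theory T that EA-provably contains EA. The theories we interpret formulas by all T-provably contain T.

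Write U ⊢ V if U proves all axioms of V. Write U ≤ V if T ⊢ ∀φ(□_V φ → □_U φ). Since T is sound, U ≤ V implies U ⊢ V.

*Formulas* are built from variables and ⊤ using ∧ and the modalities ◇_n, ∇_n (n < ω) and ◇_ω. An *interpretation* assigns theories to the variables, T to ⊤, and union to ∧. It reads the modalities as follows, with the standard numerations of [1, 2].

- ◇_n is R_n(U) = T + uniform Π_{n+1}-reflection for U.
- ◇_ω is R_ω(U) = ⋃_n R_n(U).
- ∇_n is Π_{n+1}(U) = T + the Π_{n+1}-theorems of U.

The basic calculus K⁺ has the axioms A ⊢ A, A ⊢ ⊤, A∧B ⊢ A and A∧B ⊢ B. Its rules are cut, ∧-introduction on the right, and monotonicity of each modality. The calculus **RC^∇** [2] has no ◇_ω. It adds the following axioms to K⁺, where Q is ◇ or ∇:

- (A1) Q_nQ_nA ⊢ Q_nA; and, for m < n, Q_nA ⊢ Q_mA and Q_nA ∧ Q_mB ⊢ Q_n(A ∧ Q_mB).
- (A2) A ⊢ ∇_nA and ◇_nA ⊢ ∇_nA.
- (A3) ◇_m∇_nA ⊢ ◇_mA and ∇_n◇_mA ⊢ ◇_mA, for m ≤ n.

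Let **RC^∇ω** be its extension by ◇_ωA ⊢ A and by (A1) for Q = ◇ and n = ω.

### Previous results

The fragment with only the modalities ◇_n is the strictly positive part of Japaridze's logic GLP [10, 11]. Dashkov [6] axiomatized it and showed that it is decidable in polynomial time. Beklemishev [1] added ◇_ω and proved arithmetical completeness over PA, as well as polynomial-time decidability.

The main proof-theoretic applications of reflection are conservation results, which these languages cannot express. Beklemishev therefore introduced RC^∇ [2]. He proved it sound, and proved its *variable-free* fragment complete and decidable. He conjectured completeness of the whole calculus for every sound T [2, Conjecture 1]. He also showed that RC^∇ is Kripke incomplete and is not a fragment of any normal modal logic, which obstructs the usual method of proof.

The conclusion of [1] raises two further problems.

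- Axiomatize the positive logic of transfinitely iterated consistency. Hermo Reyes and Joosten [9] treated variable-free formulas, for all levels of reflection and ordinals below ε₀.
- Extend the theory to languages with truth predicates or second-order variables. Beklemishev and Pakhomov [4] and Pakhomov and Lazar [12] developed sound calculi of this kind and used them for ordinal analysis.

To my knowledge, arithmetical completeness with variables was not known in any of these three settings.

### New results

**Theorem 1.** Let T be any sound extension of EA. There is an interpretation ∗, all of whose values are sound theories, such that the following are equivalent for all formulas A and B:

1. A ⊢ B is derivable in RC^∇ω.
2. A° ≤ B° for every interpretation °.
3. A∗ ⊢ B∗.

If ◇_ω does not occur in A or B, these are also equivalent to derivability in RC^∇. Derivability is decidable in polynomial time.

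This proves the conjecture of [2]. It contains the completeness theorem of [1] and extends it from PA to all sound base theories.

Weak bases matter here. Beklemishev [2] shows that over a weak base the α-fold iterate of R_n is expressible in RC^∇ for every α < ε₀. Through that translation, Theorem 1 also decides inclusions with variables between such iterates.

**Theorem 2.** Let T be a sound extension of the theory of iterated truth of [4]. Then RC^∇, with indices ranging over the corresponding transfinite hierarchy of formula classes, is sound and complete over T.

**Theorem 3.** For every sound T and every ordinal notation system with addition, the positive logic of iterated consistency is axiomatized over K⁺ by

◇^αA ⊢ ◇^βA (α ≥ β ≥ 1) and ◇^α◇^βA ⊣⊢ ◇^{β+α}A.

Sections 6 and 7 give the precise settings of Theorems 2 and 3.

### Method

We replace Kripke models by a syntactic test. A failed test gives a finite tree that records what must be refuted at each node, and we realize this tree in arithmetic.

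The realization uses ideas from Solovay [13], Japaridze [11] and Ignatiev [10]. Bounding the size of the proofs that can trigger a move comes from interpretability and conservativity logic [5, 7]. Using all finite levels at once to handle ◇_ω comes from [1].

One further obstacle is that we cannot assume induction. Indeed, IΣ_n ≡ R_{n+1}(EA) for n ≥ 1, so the induction schemata are among the theories being compared. Lemma 5 compares witnesses with one level of induction less than usual, and the trees are shaped so that this suffices.

## 2. A test for derivability

We treat conjunctions as finite multisets, with ⊤ the empty one. A *conjunct* is a variable or a formula beginning with a modality. The letters Q and E range over {◇, ∇}, and ∇_ωC means C.

For m < α ≤ ω the calculus derives

(1) ◇_α(X ∧ Q_mY) ⊣⊢ ◇_αX ∧ ◇_mY and ∇_α(X ∧ Q_mY) ⊣⊢ ∇_αX ∧ Q_mY.

The first follows from (A1), ◇_mQ_mY ⊢ ◇_mY and ◇_mY ⊢ Q_mY. The second follows from (A1) and ◇_mY ⊣⊢ ∇_m◇_mY.

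A formula is *ordered* if its indices never decrease as one moves inward. As in [2], applying (1) from left to right turns any formula into an equivalent ordered one. Each step preserves the number of modalities and lowers the sum of their depths, so this takes polynomial time.

Fix ordered A and B. Let I consist of 0, ω and the indices occurring in A or B. We call its elements *levels*, and write n⁺ for the level after n. Let L_α be the set of ordered formulas whose indices lie in I and are at least α.

For finite n and C ∈ L_n, write C = C⁺ ∧ C^∇, where C^∇ collects the conjuncts of index n and C⁺ ∈ L_{n⁺} collects the rest. Let C^◇ result from C^∇ by changing the outer modality of each conjunct to ◇_n. Finally, put

Q/∇ = Q and Q/◇ = ∇.

Define X ⊩ C for ordered formulas by the following recursion.

1. X ⊩ C iff X ⊩ D for every conjunct D of C.
2. X ⊩ p iff p is a conjunct of X, or Y ⊩ p for some conjunct ◇_ωY of X.
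3. X ⊩ ◇_ωC iff Y ⊩ C for some conjunct ◇_ωY of X.
4. For finite n, X ⊩ Q_nC iff one of the following holds:
   - (a) X ⊩ Q_{n⁺}C⁺ and X ⊩ C^Q;
   - (b) Y ⊩ (Q/E)_nC for some conjunct E_nY of X.

**Lemma 1.** If A ⊩ B, then A ⊢ B is derivable in RC^∇ω, and in RC^∇ if ◇_ω does not occur. The relation A ⊩ B is decidable in polynomial time.

*Proof.* Use induction along the recursion. Clause 2 uses ◇_ωY ⊢ Y, and clause 3 uses monotonicity. In 4(a), (1) gives X ⊢ Q_{n⁺}C ⊢ Q_nC. In 4(b), use E_n(Q/E)_nC ⊢ Q_nC. If A contains no ◇_ω, then clause 3 never succeeds, so no ◇_ω enters the derivation.

In any call, the left side is A or the body of a modality in A. After splitting conjunctions, the right side is a variable or Q_αD, where D is the L_α-part of the body of a modality in B. There are polynomially many such pairs, so dynamic programming applies. ∎

Three observations follow by induction along the recursion.

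- (O1) If X ⊩ C, then every variable of C occurs in X.
- (O2) For C ∈ L_α, whether X ⊩ C depends only on the conjuncts of X that lie in L_α.
- (O3) Whether X ⊩ ◇_αC does not depend on the ◇-free conjuncts of X.

For (O3), first check that X ⊩ ◇_αC is false when X is ◇-free. It follows that a ◇-free conjunct cannot be the witness in 4(b) when Q = ◇. Also, in that case 4(a) only asks about formulas beginning with ◇.

## 3. Refutation trees

A *goal of level α* is a pair (Q,C) with C ∈ L_α. A formula X *avoids* it if X ⊮ Q_αC. Let ▷ be the least reflexive transitive relation on goals of level α such that:

- (Q,C) ▷ (◇,D) if ◇_αD is a conjunct of C;
- (Q,C) ▷ (Q,D) if α is finite and ∇_αD is a conjunct of C;
- (∇,C) ▷ (∇,p) if α = ω and p is a conjunct of C.

A *refutation tree* is a finite rooted tree whose edges are labelled by modalities, with levels nondecreasing along each branch. Write λ(x) for the level of the edge entering x, and put λ(root) = 0. Each node x carries a finite set v(x) of variables, and a goal G(x,α) of each level α ≥ λ(x). We require the following.

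- (T1) Suppose G(x,α) = (Q,C). Then (Q/E, C) ▷ G(y,α) for every E_α-child y of x. If α is finite, also (Q,C⁺) ▷ G(x,α⁺).
- (T2) If G(x,ω) = (∇,C), then C is a variable outside v(x). We then call x a *variable node*. For every node x and every ◇_ω-child y of x, we have v(y) ⊆ v(x).
- (T3) Every node entered by a ∇_n-edge has a child of level greater than n.

Let A_x be the conjunction of v(x) and the formulas E_αA_y, for all E_α-children y of x.

**Lemma 2.** Suppose A ⊮ B, and let q be a fresh variable. There is a refutation tree with root x such that A_x ⊢ A∧q is derivable and (∇, q∧B) ▷ G(x,0).

*Proof.* First, A∧q avoids (∇, q∧B) at level 0. Indeed, by (O1), clause 4(b) cannot apply to a right side containing q. So success would require 4(a) at every finite level. That gives A∧q ⊩ B, and hence A ⊩ B.

Now let X ∈ L_α avoid a goal G of level α. We build the data at a node x for all levels ≥ α, so that G ▷ G(x,α) and the resulting formula derives X. The recursion is on the number of modalities in X, and then on the number of levels above α.

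*Case α = n < ω.* Let (Q,C) be the current goal. While some conjunct of C^Q fails at X, pass to the corresponding goal. This is a ▷-step, and X avoids the new goal. Let the final goal (Q,C) be G(x,n). By clause 4,

(2) X ⊮ Q_{n⁺}C⁺, and Y ⊮ (Q/E)_nC for every conjunct E_nY of X.

Next we strengthen X while preserving (2).

- If Q = ∇, replace each conjunct ∇_nY by ◇_nY. This preserves (2), by (O2) and because ∇/∇ = ∇/◇.
- If Q = ◇, repeatedly replace a conjunct ∇_nY by Y whenever Y⁺ is ◇-free. The first half of (2) persists by (O2) and (O3). The second half holds for the new conjuncts because Y ⊮ ◇_nC.

Both changes strengthen X, by (A2). For each remaining conjunct E_nY, create an E_n-child and recurse with Y and (Q/E, C). Continue at x, at level n⁺, with X⁺ and (Q,C⁺).

If a conjunct ∇_nY remains, then Y has a conjunct of index greater than n that contains a ◇. The construction either turns such a conjunct into an edge, or replaces it by its body, which again has such a conjunct. This proves (T3).

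*Case α = ω.* If G = (∇,C), pass to a conjunct of C that fails at X. In either case we obtain an avoided goal G(x,ω) = (Q,C) in which Q = ◇ or C is a variable. Let v(x) consist of all variables occurring in X. For X ∈ L_ω, we have X ⊩ p exactly when p occurs in X, so (T2) holds. Every conjunct ◇_ωY of X satisfies Y ⊮ C. Create a child for it, and recurse with Y and (∇,C). ∎

Say that z *lies over* (x,α) if z = x, or z is reached from x along edges of level at least α.

**Lemma 3.** Suppose G(x,α) = (Q,C), where C is ◇-free.

1. If z ≠ x lies over (x,α) and is entered by a ◇-edge, then z is a variable node.
2. If x has a child of level α, then C contains a variable.

*Proof.* By (T1), all goals at z are built from subformulas of C. Since z is entered by a ◇-edge, its goals arise from one with first component ∇. Without a ◇, no ▷-step changes that component. So G(z,ω) = (∇,p) for a variable p of C. This proves 1. For 2, apply this argument to a leaf in the subtree of the given child. By (T3), the leaf is entered by a ◇-edge. ∎

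## 4. Arithmetical tools

A family of claims U ⊢ φ holds *verifiably* if an elementary function produces the proofs from the parameters, and EA proves that it does. Verifiable inclusion of theories implies ≤.

We use the following standard facts [3, 8]. They hold verifiably in all numerical and syntactic parameters. Here Π₀ = Δ₀.

- (F1) R_n(U) is axiomatized over T by a Π_{n+1}-sentence ρ_n(U). Put ρ_n = ρ_n(T). If k ≥ n, then R_k(U) proves ρ_n and every Π_{n+1}-theorem of U.
- (F2) There is a formula Tr_n(σ) = ∃v τ_n(σ,v), with τ_n ∈ Π_n, such that for all Σ_{n+1}-sentences σ,

  T ⊢ Tr_n(⌜σ⌝) → σ and T + ρ_n ⊢ σ → Tr_n(⌜σ⌝).

  Moreover, T + ρ_n + ∀σ∈Σ_{n+1}(Tr_n(σ) → ¬□_U¬σ) proves ρ_n(U).
- (F3) T + ρ_0 proves Δ₀-induction, and T + ρ_{n+1} proves Σ_n-induction. In particular, for n ≥ 1, T + ρ_n proves that bounded Π_{n−1}-definable sets are coded.

The proofs constructed below are assembled from fixed patterns, instances of these facts, and case distinctions over the numbers below a numeral. They are therefore verifiable, and no collection principle is needed to combine them.

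**Lemma 4.** If A ⊢ B is derivable in RC^∇ω, then A° ≤ B° for every interpretation °.

*Proof.* For the axioms and rules of RC^∇, this is the verification in [2]. As in [1], monotonicity and (A1) for ◇_ω follow from the finite cases, uniformly in n, by taking unions. Finally, R_ω(U) ≤ U by (F1), since every sentence is equivalent to a Π_{n+1}-sentence for some n. ∎

Selecting the least witness of a Π_n-property would require Σ_n-induction, which ρ_n need not provide. The next lemma selects a canonical bound instead.

**Lemma 5 (selection).** Let c_1(b), …, c_k(b) be Π_n-formulas, possibly with parameters. There are Π_n-formulas a_i(t) and Σ_{n+1}-formulas W_i(t) such that T proves:

- (W1) c_i(t) → a_i(t) and W_i(t) → a_i(t). At most one pair (i,t) satisfies W_i(t).
- (W2) If ρ_n holds and some a_i(t) holds, then some W_j(t′) holds.
- (W3) a_i(t) → ∃b≤t c_i(b), provided that t is a numeral or ρ_{n+1} is assumed.

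*Proof.* For n = 0, take a_i = c_i and let W select the least successful pair.

For n ≥ 1, write c_i(b) as ∀u ¬θ_i(b,u), with θ_i ∈ Π_{n−1}. Put

a_i(t) := ∀w ∃b≤t ¬θ_i(b, (w)_b).

This formula is Π_n, is upward closed in t, and follows from c_i(t).

Suppose ∀b≤t ∃u θ_i(b,u). If t is a numeral, a sequence w of witnesses can be written down. Otherwise one exists by Σ_n-induction. This proves (W3).

Call s a *table for t* if s codes {(i,b,u) : b,u ≤ t and θ_i(b,u)}. This is a Π_n-condition. Let K(t) say that there are a table s for t and a sequence 0 = t_0 < … < t_l = t such that each t_{j+1} is the least number above t_j with

∀i ∀b≤t_j ∃u≤t_{j+1} ((i,b,u) ∈ s).

Then K is Σ_{n+1}. Put

W_i(t) := K(t) ∧ a_i(t) ∧ ⋀_{j<i} ¬a_j(t).

Suppose K(t), K(t′) and t < t′. The two tables agree on their common domain. By bounded induction on their codes, the first sequence is an initial segment of the second. The second table therefore lists a witness u for every i and every b ≤ t. From it EA extracts sequences w that refute every a_i(t). This gives the uniqueness in (W1).

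For (W2), assume ρ_n and a_i(e). By (F3), tables exist for all numbers. Compute the sequence from the table for e, and let t be its last term that is at most e. Then K(t) holds. If some a_j(t) holds, we are done.

Otherwise, the sequences w refuting the a_j(t) bound all the required witnesses. A larger table then gives a next term t′. By the choice of t we have t′ > e. Hence K(t′) and a_i(t′) hold, and so does some W_j(t′). ∎

## 5. Proof of Theorem 1

### The construction

For each pair of ordered formulas with A ⊮ B, take the tree of Lemma 2. Let N be one more than its largest finite level, and put ν(x) = max(N, λ(x)).

Working outward from the root, replace each ◇_ω-edge out of a node x, together with its subtree, by one copy for each finite k ≥ ν(x). Attach that copy by a ◇_k-edge. From now on λ and ν refer to the new tree. It has finite depth, all its edges have finite levels, and each node has finitely many children of each level.

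Copies inherit v(x), A_x and the goals. The *goal at (x,n)* is G(x,n) when n is a finite level of I with n ≥ λ(x). It is G(x,ω) when n ≥ ν(x).

Take the disjoint union of all these trees. This forest has an elementary presentation. We define a theory Θ_x for each of its nodes.

For a child y of level n, let c_y(b,r) be the Π_n-formula saying that b = ⟨d,σ,v⟩, where

- σ is a Σ_{n+1}-sentence and τ_n(σ,v) holds;
- d is a Θ_y-proof of ¬σ;
- if y is entered by a ∇-edge, then d ≤ r.

Apply Lemma 5 to the level-n children of x, obtaining a_y(t,r) and W_y(t,r). Put

H_{x,n}(r) := ρ_n ∧ ⋀_y ∀t ¬a_y(t,r),

where y ranges over these children. If there are none, let H_{x,n}(r) be 0 = 0. In either case it is Π_{n+1}.

The formula P_x(r) will say that x is reached and that r is the time of the last ◇-move. For a root x, it says that r is the least pair ⟨x′,d⟩ such that x′ is a root and d is a Θ_{x′}-proof of ⊥, and that x′ = x for this pair. Then define, for n ≥ λ(x):

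- S_{x,n}(r) := P_x(r) ∧ ⋀_{λ(x)≤m<n} H_{x,m}(r);
- P_y(r) := S_{x,n}(r) ∧ ∃t W_y(t,r), for a ∇_n-child y of x;
- P_y(t) := ∃r (S_{x,n}(r) ∧ W_y(t,r)), for a ◇_n-child y of x.

All three formulas are Σ_{n+1} after prenexing. Write P_x and S_{x,n} for the existential closures. Finally, put

Θ_x := T + {S_{x,n} : n ≥ λ(x)}, together with R_ω(T) if x is a variable node.

These definitions refer to the proof predicates of the theories Θ_x. Given the code of a bounded formula proposed as a definition of "φ is an axiom of Θ_x", the resulting axiom relation is elementary. The diagonal lemma therefore supplies a bounded formula that satisfies the definition, provably in EA.

### Basic properties

**Lemma 6.** The following hold verifiably.

1. T proves

   ρ_n ∧ S_{x,n}(r) → S_{x,n+1}(r) ∨ ⋁_y P_y(r) ∨ ⋁_z P_z,

   where y ranges over the ∇_n-children of x, and z over its ◇_n-children. If x has no child of level n, the assumption ρ_n can be dropped.
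2. If z does not lie over (x,n), then Θ_z ⊢ ¬S_{x,n}.
3. If x has a child of level at least n, then Θ_x ⊢ ρ_n.

*Proof.* Part 1 is (W2). Part 3 follows from the definition of H and (F1).

For part 2, different roots exclude each other. Within one tree, (W1) shows along each branch that P_u(r) holds for at most one r. Two children of u of the same level exclude each other by (W1). If their levels are m < m′, then the second requires H_{u,m}, which excludes the first. This handles incomparable x and z.

If z is a proper ancestor of x, then Θ_z asserts H_{z,m} at every level m, so it refutes P_x. In the remaining case, the path from x to z begins with an edge of level m < n. Then P_z contradicts the conjunct H_{x,m} of S_{x,n}. ∎

**Lemma 7.** Verifiably, Θ_x ⊢ ¬P_x(r̄) for every node x and number r.

*Proof.* If x is a root, P_x(r̄) is a numerical instance of a fixed bounded formula. If it is false, it is refutable. If it is true, Θ_x is inconsistent.

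Suppose x is entered by a ◇_n-edge. Then P_x(r̄) implies a_x(r̄,r′) for some r′. By (W3), it implies c_x(b,r′) for some b ≤ r̄.

Suppose x is entered by a ∇_n-edge. Then Θ_x ⊢ ρ_{n+1}, by (T3) and Lemma 6(3). So in Θ_x, by (W3), P_x(r̄) implies c_x(b,r̄) for some b.

In both cases the proof d coded in b is at most r. By (F2), Θ_x + P_x(r̄) therefore proves the disjunction of the finitely many σ that have a Θ_x-refutation with code at most r. But Θ_x refutes each of them. ∎

**Lemma 8.** Every P_x is false, and Θ_x is consistent for every root x.

*Proof.* All ρ_n are true, since T is sound. Suppose P_x(r) is true. By Lemma 6(1), either P_y is true for some child y, or all S_{x,n}(r) are true. The second alternative makes Θ_x + P_x(r̄) true, contrary to Lemma 7. The first cannot continue forever, because each tree has finite depth. So every P_x is false.

If some root theory were inconsistent, then P_x would be true for some root x. ∎

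### The interpretation

Call (x,n) *soft* if x has a child of level n and the formula C in the goal (Q,C) at (x,n) is ◇-free. Let p∗ be T together with

- (i) ¬S_{x,ν(x)}, for all nodes x with p ∉ v(x);
- (ii) S_{x,n} → ρ_n, for all soft pairs (x,n).

These axioms form an elementary set, and they are true by Lemma 8. The operations preserve soundness, so every C∗ is sound.

In the next two lemmas, fix one tree. The inductions are external, over the original finite tree. Each assertion is proved verifiably for all copies of a node at once.

**Lemma 9.** Verifiably, Θ_x ⊢ (A_x)∗.

*Proof.* *Variables.* Let p ∈ v(x). We check the axioms of p∗.

Consider an axiom ¬S_{u,ν(u)} of type (i). If x lay over (u,ν(u)), then (T2) would give p ∈ v(u). So it does not, and Lemma 6(2) applies.

Consider an axiom S_{u,n} → ρ_n of type (ii). By Lemma 6(2), we may assume that x lies over (u,n). If x = u, or x is entered by a ∇-edge, then x has a child of level at least n, and Lemma 6(3) applies. Otherwise x is a variable node by Lemma 3, so Θ_x contains R_ω(T).

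*A ◇_n-child y.* The theory Θ_x proves ∃r H_{x,n}(r). By (W1), this implies ρ_n together with the statement that no σ satisfying Tr_n(σ) is refutable in Θ_y. By (F2), Θ_x ⊢ ρ_n(Θ_y). By the induction hypothesis, Θ_x ⊢ ρ_n((A_y)∗).

An original ◇_ω-edge has a copy at every level n ≥ ν(x). For such an edge we therefore obtain Θ_x ⊢ R_ω((A_y)∗).

*A ∇_n-child y.* Let d be a Θ_y-proof of ¬σ, where σ ∈ Σ_{n+1}. By Lemma 7, Θ_x refutes P_x(j̄) for every j < d. Hence it proves ∃r≥d̄ H_{x,n}(r). By (W1), it proves ρ_n ∧ ¬Tr_n(⌜σ⌝), and by (F2) it proves ¬σ.

So Θ_x ⊢ Π_{n+1}(Θ_y). By the induction hypothesis, Θ_x ⊢ Π_{n+1}((A_y)∗). ∎

Let (Q,C) be a goal of level α. Put n = α if α is finite, and n = ν(x) otherwise. Say that the goal is *met at x* if the appropriate condition below holds verifiably:

- for Q = ∇: C∗ ⊢ ¬S_{x,n};
- for Q = ◇: C∗ ⊢ ¬S_{x,n}(r̄) for every r.

The first condition implies the second.

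**Lemma 10.** If G ▷ G′ and G′ is met at x, then G is met at x. Every goal G(x,α) is met at x.

*Proof.* For the first assertion, consider a single ▷-step.

Suppose ◇_αD is a conjunct of C and (◇,D) is met. Then EA ⊢ ∀r □_{D∗}¬S_{x,n}(r̄). The theory C∗ contains uniform Π_{n+1}-reflection for D∗, so C∗ ⊢ ¬S_{x,n}.

Suppose ∇_nD is a conjunct of C. The sentences ¬S_{x,n} and ¬S_{x,n}(r̄) are Π_{n+1}, so they pass from D∗ to C∗. The step to a variable is immediate.

Next we show:

(3) If x has a child of level n and the goal at (x,n) is (Q,C), then C∗ ⊢ S_{x,n} → ρ_n.

The implication is Π_{n+1}, and all indices in C are at least n. By (F1), it suffices to find a subformula of C whose interpretation proves it. Any subformula beginning with ◇ will do. If there is none, then (x,n) is soft, C contains a variable by Lemma 3, and axiom (ii) applies.

We now prove the second assertion by induction from the leaves, and at each node by downward induction on α. Let G(x,α) = (Q,C).

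*Case α = n < ω.* By (T1), the induction hypothesis and the first assertion, the following goals are met:

- (Q,C⁺) at x, at level n⁺;
- (Q,C) at each ∇_n-child, at level n;
- (∇,C) at each ◇_n-child, at level n.

Let n′ be n⁺ if this is finite, and N otherwise. No edge has level strictly between n and n′, so S_{x,n′}(r) is equivalent to S_{x,n+1}(r). Also, S_{y,n}(r) is P_y(r) for each child y of level n.

Thus C∗ refutes every disjunct on the right of Lemma 6(1). It does so with r free if Q = ∇, and verifiably for each numeral r̄ if Q = ◇. By (3), the assumption ρ_n is available whenever it is needed. So the goal is met.

*Case α = ω and Q = ∇.* Use (T2) and axiom (i).

*Case α = ω and Q = ◇.* By (T1), the induction hypothesis and the first assertion, C∗ ⊢ ¬P_y for every child y of level at least ν(x). By Lemma 6(1) and (3),

C∗ ⊢ S_{x,k}(r) → S_{x,k+1}(r), verifiably for all k ≥ ν(x).

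Since x is not a variable node, the only axioms of Θ_x beyond T are the sentences S_{x,j}. Given r, the proof in Lemma 7 uses these only for j ≤ k, where k ≥ ν(x) is elementary in x and r. The sentence S_{x,k}(r̄) implies all of these axioms, and it implies P_x(r̄). Hence T ⊢ ¬S_{x,k}(r̄). Chaining the implications above gives C∗ ⊢ ¬S_{x,ν(x)}(r̄). ∎

### End of the proof

By Lemma 4, we may assume that A and B are ordered. Suppose A ⊮ B, and let x be the corresponding root.

By Lemmas 2, 4 and 9, Θ_x ⊢ (A∧q)∗. By Lemmas 2 and 10, (q∧B)∗ ⊢ ¬P_x. But Θ_x proves P_x and is consistent by Lemma 8. Hence A∗ ⊬ B∗.

Together with Lemmas 1 and 4, this gives the cycle

A ⊩ B ⇒ A ⊢ B is derivable ⇒ A° ≤ B° for all ° ⇒ A∗ ⊢ B∗ ⇒ A ⊩ B.

Lemma 1 gives the assertions about RC^∇ and polynomial time. ∎

## 6. Iterated truth: proof of Theorem 2

We recall the setting of [4]. Fix an elementary well-ordering Λ. Let 𝓛_γ be the language of arithmetic with predicates 𝖳_β for β < γ. For each γ < Λ, the theory UTB has the axioms

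∀x⃗ (φ(x⃗) ↔ 𝖳_γ(⌜φ(x⃗)⌝)) for all φ ∈ 𝓛_γ,

with numerals substituted for x⃗ inside the corners. It also has ¬𝖳_γ(m̄) whenever m is not an 𝓛_γ-sentence. Let T be true in the standard model and EA-provably contain EA + UTB.

The hierarchy consists of the arithmetical classes Π_1, Π_2, …, followed, for each γ < Λ, by the classes Π_1, Π_2, … of 𝓛_{γ+1}. For its ξ-th class, let ◇_ξ denote uniform reflection, and let ∇_ξ denote passage to the theorems in that class. The calculus has axioms (A1)–(A3) for these indices. It has no modalities for unions at limit stages.

Fix the class Π_{n+1} of 𝓛_{γ+1}. By UTB, every 𝓛_γ-formula is verifiably equivalent to a Δ₀(𝖳_γ)-formula. So, up to verifiable equivalence, this class is Π_{n+1}(𝖳_γ). It contains all earlier classes and their negations. We check (F1)–(F3) for it.

Let Cod be the Π_1(𝖳_γ)-sentence saying that every bounded initial segment of 𝖳_γ has a binary code. Its numerical instances are verifiably provable, so reflection implies Cod. Over EA + Cod, the usual Σ_{n+1} truth definition works, with bounded formulas evaluated relative to a sufficiently long coded segment.

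For n = 0, let Tr(σ) assert that some witness and some coded segment verify σ. This implies σ without assuming Cod. For n ≥ 1, let Tr be the usual definition conjoined with Cod. Put

ρ(U) := Cod ∧ ∀σ(Tr(σ) → ¬□_U¬σ).

This sentence implies the reflection schema, by the uniform Tarski biconditionals for Tr. Conversely, □_U¬σ implies □_U¬Tr(⌜σ⌝), so reflection for the formula ¬Tr gives ρ(U). This proves (F1) and (F2).

Fact (F3) follows from [4, Section 2]. It is shown there that, in each of these languages, Π_1-reflection implies Δ₀-induction and Π_{n+2}-reflection implies Π_n-induction for n ≥ 1. The latter is equivalent to Σ_n-induction.

The soundness proof of [2] uses only (F1) and the closure properties of the classes, so it applies. Lemma 5 also applies in each language, because the bounded induction in its uniqueness proof involves only coded sets.

Sections 2 and 3 use only the order of the finitely many indices in a sequent. Read ω there as a formal top level above all indices. No edge has that level, so the trees of Section 5 stay finite. Take N to be the successor of the largest index used, omit the trivial conjuncts H_{x,m}, and put ρ_N in place of R_ω(T) at variable nodes. Section 5 then applies unchanged. As before, one interpretation by sound theories refutes all underivable sequents. ∎

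## 7. Turing progressions: proof of Theorem 3

We return to the language of arithmetic. Let Λ be an infinite elementary well-ordering with an elementary ordinal addition. Assume EA proves that the order is linear and begins with 0, 1, and that δ ↦ β+δ is an order isomorphism of Λ onto {γ : γ ≥ β}. By the diagonal lemma, define

Con⁰(U) = U and Con^α(U) = T + {Con(Con^β(U)) : β < α} for α > 0.

Interpret ◇^α, for α ≥ 1, as Con^α, and let ◇⁰C mean C. (The operator called Con^α in [1] is our Con^{1+α}.) In this section, ⊢ between modal formulas refers to the calculus of Theorem 3, and *verifiably* means provably in T.

### Soundness

We need three properties.

- (C1) If β ≤ α, then verifiably every Π_1-theorem of Con^β(U) is a theorem of Con^α(U). If also β ≥ 1, then Con^α(U) ≤ Con^β(U).
- (C2) If σ ∈ Σ_1 and U + σ ≤ V, then Con^α(U) + σ ≤ Con^α(V).
- (C3) Con^α(Con^β(U)) and Con^{β+α}(U) are verifiably equivalent.

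Property (C1) follows from the definition and (F1). For the other two, by Löb's theorem we may reason in T and assume that the assertion for all α is provable in T. The case α = 0 is trivial.

For (C2), that assumption and Σ_1-completeness derive each axiom Con(Con^δ(V)) from σ ∧ Con(Con^δ(U)). For (C3), it identifies the axiom with index δ < α on the left with the axiom with index β+δ on the right. The remaining axioms on the right have index below β, and they follow from Con(Con^β(U)) by (F1).

These properties give soundness.

### The construction

Fix A and view it as a tree. Each node x has a formula A_x, and the root o has A_o = A. The children y of x correspond to the conjuncts ◇^{α(y)}A_y of A_x. Define theories Θ_x = T + θ_x by diagonalization, as follows.

- P_o(r) says that r is the least Θ_o-proof of ⊥.
- A *challenge at (x,r)* is a triple ⟨y,γ,d⟩ such that y is a child of x, γ < α(y), the code of γ is at most r, and d is a Con^γ(Θ_y)-proof of ⊥.
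- For a child y of x, M_y(r) says that P_x(r) holds and that the least challenge at (x,r) exists and names y. Put M_y = ∃r M_y(r).
- P_y(t) says that M_y holds and t is the least Θ_y-proof of ⊥.
- θ_x says that, for some r, P_x(r) holds and there is no challenge at (x,r).

Put P_x = ∃r P_x(r). The formulas P and M are Σ_1. Define

p∗ = T + (¬P_o ∨ ⋁{θ_x : p is a conjunct of A_x}).

The following hold verifiably.

- (a) T ⊢ P_x(r) → θ_x ∨ ⋁_y M_y(r), where y ranges over the children of x. The sentences θ_x are pairwise incompatible, and each is incompatible with every M_y ∧ ¬P_y.
- (b) Θ_x ⊢ ¬P_x(r̄) for every r. Indeed, either r is a Θ_x-proof of ⊥, or P_x(r̄) is refutable.
- (c) Con^{α(y)}(Θ_y) ⊢ ¬M_y(r̄) for every r, because only finitely many γ have code at most r. Hence Con^{α(y)+1}(Θ_y) ⊢ ¬M_y.
- (d) T + M_y + ¬P_y ⊢ Con(Θ_y).

By (b), Θ_x proves that the number r in θ_x exceeds any given numeral. So Θ_x ≤ Con^{α(y)}(Θ_y) for every child y. By induction, Θ_x ≤ (A_x)∗.

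Suppose P_x is true. By (a), (b) and the soundness of T, some M_y is true. If Θ_y were consistent, transfinite induction would make every Con^γ(Θ_y) with γ ≥ 1 sound, and no challenge could name y. So P_y is true. This cannot continue forever. Therefore P_o is false, and Θ_o is consistent.

### Upper bounds

For a non-root node y, call (g,h) a *match for C* if g ≥ 1 and

◇^gA_y ⊢ ◇^hC and Con^h(C∗) + M_y ≤ Con^g(Θ_y).

By (C2) and (C3), a match (g,h) can be *shifted* to a match (g+δ, h+δ). We prove the following for every formula C, by induction from the leaves.

- (I_x) Either C∗ ⊢ ¬P_x, or for some h we have A_x ⊢ ◇^hC and Con^{h+1}(C∗) ⊢ ¬P_x.
- (J_x) If A_x ⊬ C, then C∗ ⊢ ¬θ_x.
- (E_y) Either C∗ ⊢ ¬M_y, or C has a match (g,h) with g = 1 or h = 0.

**(I_y) implies (E_y).** Use induction on C. The second alternative of (I_y) gives the match (1, h+1), by (d). So assume C∗ ⊢ ¬P_y. Then C∗ + M_y ≤ Con¹(Θ_y).

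If C has a variable conjunct, then C∗ ⊢ ¬M_y by (a). Otherwise C = ⋀_j ◇^{β_j}D_j. If some (D_j)∗ proves ¬M_y, then so does C∗, by (C1). So assume that each D_j has a match (g_j,h_j) as in (E_y). We find g′_j ≥ 1 such that

◇^{g′_j}A_y ⊢ ◇^{β_j}D_j and C∗ + M_y ≤ Con^{g′_j}(Θ_y).

If h_j ≤ β_j, shift the match to (g′_j, β_j). If h_j > β_j, then g_j = 1, and g′_j = 1 works. Let g be the largest g′_j, or 1 if C is empty. Then (g,0) is a match for C.

**(E_y) for all children y of x implies (J_x) and (I_x).** Again use induction on C.

For (J_x), choose a conjunct of C that is not derivable from A_x. If it is a variable, use (a). If it is ◇^βD, apply (I_x) to D. In the second alternative we must have h < β. So in either alternative, (C1) gives C∗ ⊢ ¬P_x.

For (I_x), consider a child y with C∗ ⊬ ¬M_y, and take a match (g,h) from (E_y). If g > α(y), then h = 0, and (c) gives C∗ ⊢ ¬M_y, a contradiction. So the match shifts to some (α(y), h_y). Then A_x ⊢ ◇^{h_y}C. Moreover, by (c), Con^{h_y}(C∗) verifiably refutes every M_y(r̄).

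If there is no such child and A_x ⊬ C, then (a) and (J_x) give C∗ ⊢ ¬P_x.

Otherwise, let h be the largest h_y, or 0 if there is no such child. Then A_x ⊢ ◇^hC. By (a), (b) and (C1), Con^h(C∗) verifiably refutes every P_x(r̄). Hence Con^{h+1}(C∗) ⊢ ¬P_x. This proves (I_x).

Finally, suppose A ⊬ B. By (J_o), B∗ ⊢ ¬θ_o, while the consistent theory Θ_o contains A∗. Hence A∗ ⊬ B∗. So the calculus is complete both for inclusion and for provable inclusion of theories. ∎
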